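\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cont}{\mathrm{cont}_{\mathrm P}}
\newcommand{\selfc}{\mbox{\rm self-contact}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Zer}{Zer}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{A short proof of the Eggers factorization\\ of higher order polars
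\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 32S05; Secondary 14H20, 13B22.\\
Key words and phrases: quasi-ordinary polynomial, higher order polar, Kuo-Lu tree, integral closure, P-contact.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher order polars of a quasi-ordinary polynomial are its derivatives with respect to the distinguished variable. Garc\'{\i}a Barroso and Gwo\'zdziewicz factorized them along the Eggers tree and determined the degrees and the contacts of the factors. We give a short proof of their theorem. The roots of a polar need not be fractional power series, but they lie in the absolute integral closure of the power series ring, which is a local ring. In this ring the Kuo-Lu Lemma holds in any number of variables, and the factorization is obtained by sorting the roots under the Galois group. The refinement for irreducible polynomials and the extension to power series follow as well.
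\end{abstract}

\section{Introduction}

Merle \cite{Merle} showed that the generic polar of a plane branch splits into packets, whose sizes and whose contacts with the branch are fixed by its topological type. Reduced curves were treated by Kuo and Lu \cite{KL}, Eggers \cite{Eggers} and Garc\'{\i}a Barroso \cite{GB}. Casas-Alvero \cite{Casas} decomposed the higher order polars of a branch, and Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite{Forum} refined his result. In the plane there is a direct route to such theorems, taken for instance in \cite{Forum}: one locates the Newton-Puiseux roots of the derivative in the tree formed by the roots of $f$, and one groups them into Galois orbits.

For a quasi-ordinary polynomial $f$ the roots of a derivative need not be fractional power series. Popescu-Pampu \cite{PP} carried over the plane argument under the hypothesis that $f\cdot\partial f/\partial y$ is quasi-ordinary. Garc\'{\i}a Barroso and Gonz\'alez P\'erez \cite{GBGP} removed this hypothesis for the first polar, by means of toric base changes and an irreducibility criterion. The result for polars of every order is the Eggers factorization of Garc\'{\i}a Barroso and Gwo\'zdziewicz \cite[Theorem 10.4]{GG}. Their proof, the only one known to us, passes to plane curves by monomial substitutions and recovers from these curves information on the Newton polytopes of auxiliary resultants. It then applies the criterion of Rond and Schober \cite{RS} to show that each irreducible factor of a polar belongs to a single vertex of the Eggers tree.

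\medskip

We show that the direct route is open in every dimension, with no extra hypothesis. It suffices to form the pseudo-balls in the integral closure of $\bK[[\ux]]$ in an algebraic closure of its field of fractions. The key step is Lemma \ref{key}, which reads off the roots of a polynomial lying in a pseudo-ball from its characteristic polynomial. It is a variant of the classical $u,u^{-1}$ lemma on integrally closed local domains (see \cite[Theorem 67]{Kap} and \cite{AK}), and we prove it in a few lines. Monomial substitutions and irreducibility criteria disappear, and Newton polytopes serve only to state the result.

The theorems, and the notions of compatibility, $k$-regularity, P-contact and self-contact, are those of \cite{GG}; our contribution is the proof. We use no result of \cite{GG}. Apart from basic facts on integral extensions and Galois theory, the main theorem rests only on Hensel's Lemma and the Abhyankar-Jung Theorem.

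\medskip

Section \ref{s-ring} describes the ring in which we work, and Section \ref{s-tree} sets up the Kuo-Lu and Eggers trees in it. Section \ref{s-comp} contains the key lemma, from which Section \ref{s-KL} deduces the Kuo-Lu Lemma for higher derivatives. In Section \ref{s-irr} we study an irreducible polynomial having a root in a bar. Section \ref{s-main} proves the factorization (Theorem \ref{main}), the description of the irreducible factors of the polars, and the refinement for irreducible $f$. Section \ref{s-series} deals with power series.

\section{The integral closure of the power series ring}
\label{s-ring}

Let $\bK$ be an algebraically closed field of characteristic zero; the symbol $\const$ stands for a nonzero element of $\bK$. Put $\ux=(x_1,\dots,x_d)$ and
\[
R=\bK[[\ux]],\qquad S_M=\bK[[x_1^{1/M},\dots,x_d^{1/M}]],\qquad S=\bigcup_{M\geq1}S_M .
\]
Each $S_M$ is factorial, and it is a finite free $R$-module with a basis of monomials. Exponents belong to $\bQ_{\geq0}^d$ and are ordered coordinatewise; $q<q'$ means that $q\leq q'$ and $q\neq q'$. A {\em Weierstrass polynomial} is a monic polynomial in $R[y]$ whose other coefficients vanish at the origin. Factors of such polynomials are always taken monic and in $R[y]$.

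Let $\bL$ be the field of fractions of $R$ and let $\overline{\bL}$ be an algebraic closure of $\bL$ containing $S$. We denote by $A$ the integral closure of $R$ in $\overline{\bL}$ and by $\GG$ the Galois group of $\overline{\bL}$ over $\bL$. Every monic $g\in A[y]$ has all its roots in $A$. We write $\Zer g$ for the family of these roots, {\em repeated according to multiplicity}.

The group $\GG$ preserves $A$, and its ring of invariants is $A\cap\bL=R$. It permutes transitively the roots of any irreducible monic polynomial of $R[y]$, and these roots are simple. Each $\sigma\in\GG$ multiplies every monomial $\ux^q$ by a root of unity, and so acts on $S$ term by term.

The next fact is standard; $A$ is the absolute integral closure studied in \cite{Artin}.

\begin{Lemma}\label{local}
The ring $A$ is local, with residue field $\bK$. If $a(0)\in\bK$ denotes the residue of $a\in A$, then $(\sigma a)(0)=a(0)$ for all $\sigma\in\GG$.
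\end{Lemma}

\begin{proof}
The minimal polynomial of $a$ lies in $R[y]$ and is irreducible. By Hensel's Lemma its reduction modulo $(\ux)$ is not a product of two coprime nonconstant polynomials, so it equals $(y-c)^e$ for some $c\in\bK$. Hence $(a-c)^e\in(\ux)A$. Any maximal ideal $\mm$ of $A$ lies over $(\ux)$, and therefore contains $a-c$. Thus $a\in\mm$ if and only if $c=0$, a condition which does not involve $\mm$. So $\mm$ is unique and $a(0)=c$. Finally, $a$ and $\sigma a$ have the same minimal polynomial.
\end{proof}

We write $a\sim\ux^q$ if $a/\ux^q$ is a unit of $A$. The {\em Newton polytope} $\Delta(a)$ of $a\in S$ is the convex hull of the union of the sets $q+\bR^d_{\geq0}$, where $q$ runs over the exponents occurring in $a$. In particular $\Delta(0)=\emptyset$.

\begin{Lemma}\label{mono}
Let $a,b\in S$.
\begin{enumerate}
\item We have $a\in\ux^qA$ if and only if $\Delta(a)\subseteq\Delta(\ux^q)$, and $a\sim\ux^q$ if and only if $\Delta(a)=\Delta(\ux^q)$.
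\item If $ab\sim\ux^q$, then $a\sim\ux^{q'}$ for some $q'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The rings $S_M$ are integrally closed, so $a/\ux^q$ lies in $A$ exactly when it lies in $S$, that is, when all exponents of $a$ are $\geq q$. It is then a unit exactly when $q$ itself occurs in $a$. The second item follows from unique factorization in $S_M$.
\end{proof}

\section{Kuo-Lu and Eggers trees}
\label{s-tree}

Throughout, $f\in R[y]$ is a Weierstrass polynomial of degree $n\geq2$ which is {\em quasi-ordinary}: its discriminant is a monomial times a unit of $R$. The Abhyankar-Jung Theorem \cite[Theorem 1.3]{PR} states that the roots of such a polynomial lie in $S$. By Lemma \ref{mono}, distinct roots $\alpha,\alpha'$ satisfy $\alpha-\alpha'\sim\ux^{O(\alpha,\alpha')}$ for an exponent $O(\alpha,\alpha')>0$, their {\em contact}. We put $O(\alpha,\alpha)=\infty$.

For fixed $\alpha$ the contacts $O(\alpha,\alpha')$ are totally ordered (compare \cite[Lemma 4.7]{BM}). Indeed, for three distinct roots the exponent $O(\alpha',\alpha'')$ occurs in $\alpha-\alpha'$ or in $\alpha-\alpha''$, say in the first. Then $\ux^{O(\alpha,\alpha')}$ divides $\alpha'-\alpha''$, and hence also $\alpha-\alpha''$.

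\begin{Definition}
A {\em bar} is a pseudo-ball $B=\alpha+(\alpha-\alpha')A$ with $\alpha,\alpha'\in\Zer f$. Its {\em height} is $h(B)=O(\alpha,\alpha')$, and $m(B)$ is the number of roots of $f$ in $B$. The {\em Kuo-Lu tree} $T(f)$ is the set of bars, ordered by inclusion.
\end{Definition}

The bars of infinite height are the {\em leaves} $\{\alpha\}$. By Lemma \ref{mono} the sets $B\cap S$ are the pseudo-balls used in \cite{GG}, so the tree is the usual one. We have only enlarged its bars.

Let $B$ have finite height $h$. Delete from a root $\alpha\in B$ of $f$ all terms with exponent $\geq h$. The resulting series $\lambda_B\in S$ does not depend on $\alpha$, and $B=\lambda_B+\ux^hA$. The {\em leading coefficient} of $\gamma=\lambda_B+a\ux^h\in B$ is $\lc_B\gamma:=a(0)$. For $\gamma,\gamma'\in B$ we have
\begin{equation}\label{e-lc}
\gamma-\gamma'\sim\ux^{h}\iff\lc_B\gamma\neq\lc_B\gamma'.
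\end{equation}
So the roots of $f$ in $B$ have at least two different leading coefficients, and each of these roots has contact $h$ with another one.

It follows that the bars containing a given root $\alpha$ are exactly the sets $\alpha+(\alpha-\alpha')A$. They form a chain, whose largest member contains $\Zer f$. The bar $B'$ that comes immediately after $B$ in this decreasing chain is the {\em postbar} of $B$ at $c=\lc_B\alpha$, written $B\perp_cB'$. By \eqref{e-lc}, $\lc_B$ equals $c$ on $B'$, and $B'$ contains every root of $f$ in $B$ with leading coefficient $c$.

\begin{Lemma}\label{disjoint}
Suppose that neither of the bars $B,B'$ contains the other. Then there is an exponent $O(B,B')$, smaller than both heights, such that $\gamma-\gamma'\sim\ux^{O(B,B')}$ for all $\gamma\in B$ and $\gamma'\in B'$. In particular $B\cap B'=\emptyset$.
\end{Lemma}

\begin{proof}
Take roots $\alpha\in B$ and $\alpha'\in B'$ of $f$, and put $q=O(\alpha,\alpha')$. The bars containing $\alpha'$ form a chain, so $\alpha'\notin B$. As $q$ is comparable with $h(B)$, we get $q<h(B)$. Likewise $q<h(B')$. Hence $\gamma-\gamma'\equiv\alpha-\alpha'$ modulo $\ux^q\mm$.
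\end{proof}

The group $\GG$ permutes the bars, preserving $h(B)$ and $m(B)$. The orbits $[B]$ are the vertices of the {\em Eggers tree} $E(f)$, and $N(B)$ denotes the number of bars in $[B]$. These {\em conjugate} bars have equal heights, so they are pairwise disjoint by Lemma \ref{disjoint}.

For $B$ of finite height $h$, $\gamma\in B$ and $\sigma\in\GG$ we have $\sigma\lambda_B=\lambda_{\sigma B}$. Therefore, by Lemma \ref{local},
\begin{equation}\label{e-chi}
\lc_{\sigma B}(\sigma\gamma)=\chi(\sigma)\lc_B\gamma,\qquad\text{where }\chi(\sigma)=\sigma(\ux^h)/\ux^h .
\end{equation}
The character $\chi$ maps the stabilizer $\GG_B$ of $B$ onto a finite group of roots of unity, whose order we call $n(B)$. Since $\GG_B$ is also the stabilizer of $\lambda_B$, we have $N(B)=[\bL(\lambda_B):\bL]$ and $n(B)=[\bL(\lambda_B,\ux^h):\bL(\lambda_B)]$, which are the definitions adopted in \cite{GG}.

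\section{Compatibility and roots in a bar}
\label{s-comp}

In this section $B$ is a bar of finite height $h$.

\begin{Definition}
A monic polynomial $g\in A[y]$ is {\em compatible} with $B$ if
\[
g(\lambda_B+z\ux^h)=\ux^{q(g,B)}\,\tilde g(z)
\]
for some exponent $q(g,B)$ and some $\tilde g\in A[z]$ whose reduction $G_B\in\bK[z]$ modulo $\mm$ is nonzero. We call $G_B$ the {\em $B$-characteristic polynomial} of $g$.
\end{Definition}

Both $q(g,B)$ and $G_B$ are uniquely determined. For $g\in R[y]$ this is \cite[Definition 4.1]{GG}, by Lemma \ref{mono}. The characteristic polynomials of $f,f_i,p$ are written $F_B,(F_i)_B,P_B$. Substituting an element of $A$ for $z$ gives, for every $\gamma\in B$,
\begin{equation}\label{e-val}
g(\gamma)=\ux^{q(g,B)}a\qquad\text{with } a\in A,\quad a(0)=G_B(\lc_B\gamma).
\end{equation}

A product of compatible polynomials is compatible: the exponents add and the characteristic polynomials multiply. The linear polynomial $y-\beta$ is compatible with $B$ in the following two cases.
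\begin{itemize}
\item[(L1)] If $\beta\in B$, it has exponent $h$ and characteristic polynomial $z-\lc_B\beta$.
\item[(L2)] If $\beta$ lies in a bar $B'$ disjoint from $B$, then by Lemma \ref{disjoint} it has exponent $O(B,B')$ and a constant characteristic polynomial.
\end{itemize}
Each root of $f$ forms a leaf, so it falls under (L1) or (L2). Thus $f$ and its factors are compatible with $B$, we have $q(f,B)\geq m(B)h$, and
\[
F_B(z)=\const\prod_{B\perp_cB'}(z-c)^{m(B')}.
\]
This polynomial has degree $m(B)$ and at least two distinct roots.

The key lemma goes in the opposite direction, from the characteristic polynomial to the roots. Nothing is assumed about the discriminant of $g$.

\begin{Lemma}\label{key}
Let $g\in R[y]$ be monic and compatible with $B$. Then every factor $p$ of $g$ is compatible with $B$, and
\[
P_B(z)=\const\prod_{\beta\in\Zer p,\ \beta\in B}(z-\lc_B\beta).
\]
\end{Lemma}

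\begin{proof}
Choose $c\in\bK$ with $G_B(c)\neq0$, so that $\tilde g(c)$ is a unit, and put $\gamma=\lambda_B+c\ux^h\in S$. For $\beta\in\Zer g$ let $w_\beta=\ux^h/(\gamma-\beta)\in\overline{\bL}$. Then
\[
\prod_{\beta\in\Zer g}(1+w_\beta t)=\frac{g(\gamma+t\ux^h)}{g(\gamma)}=\frac{\tilde g(c+t)}{\tilde g(c)}\in A[t].
\]
So the elementary symmetric functions of the $w_\beta$ lie in $A$, and consequently every $w_\beta$ lies in $A$.

Since $\beta=\lambda_B+(c-1/w_\beta)\ux^h$, the root $\beta$ belongs to $B$ if and only if $w_\beta$ is a unit, and then $\lc_B\beta=c-1/w_\beta(0)$. Hence the reduction of $1+w_\beta(z-c)$ modulo $\mm$ is $w_\beta(0)(z-\lc_B\beta)$ if $\beta\in B$, and is $1$ otherwise. Finally,
\[
p(\lambda_B+z\ux^h)=p(\gamma)\prod_{\beta\in\Zer p}\bigl(1+w_\beta(z-c)\bigr),
\]
and $p(\gamma)$ is a monomial times a unit by Lemma \ref{mono}, because it divides $g(\gamma)\sim\ux^{q(g,B)}$ in $S$.
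\end{proof}

\section{Kuo-Lu Lemma in several variables}
\label{s-KL}

Fix $k$ with $1\leq k<n$. The $k$th {\em polar} of $f$ is the Weierstrass polynomial $f^{(k)}=\frac{(n-k)!}{n!}\,\partial^kf/\partial y^k$. For $F\in\bK[z]$, the symbol $F^{(k)}$ denotes the ordinary $k$th derivative. Write $r_+=\max\{r,0\}$.

Let $T_k(f)$ be the set of bars of finite height with $m(B)\geq k$. For $B\in T_k(f)$ the polynomial $F_B^{(k)}$ is nonzero. A root of $F_B$ of multiplicity $m\geq k$ has multiplicity exactly $m-k$ in $F_B^{(k)}$. So there is a factorization into coprime polynomials
\[
F_B^{(k)}=F_B^{\oplus}F_B^{\ominus},\qquad F_B^{\oplus}(z)=\prod_{B\perp_cB'}(z-c)^{(m(B')-k)_+}.
\]
The degree of $F_B^\ominus$ is
\[
t_k(B)=(m(B)-k)_+-\sum_{B\perp_cB'}(m(B')-k)_+ .
\]
For $B\notin T_k(f)$ we have $t_k(B)=0$, and we put $F_B^\ominus=1$.

For $d=1$ the next theorem goes back to \cite[Lemma 3.3]{KL} when $k=1$, and to \cite[Lemma 3.1]{Forum} and \cite[Theorem 6.5]{GG} for any $k$. Thanks to Lemma \ref{key}, the same count of roots works for every $d$.

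\begin{Theorem}\label{KuoLu}
The polar $f^{(k)}$ is compatible with every $B\in T_k(f)$. Each $\beta\in\Zer f^{(k)}$ lies in a smallest bar $B_\beta$ of $T_k(f)$, and $B_{\sigma\beta}=\sigma B_\beta$ for $\sigma\in\GG$. For $B\in T_k(f)$ we have, with $\beta$ running over $\Zer f^{(k)}$,
\[
\prod_{\beta\in B,\ B_\beta\neq B}(z-\lc_B\beta)=F_B^\oplus(z),\qquad
\prod_{B_\beta=B}(z-\lc_B\beta)=\const\cdot F_B^\ominus(z).
\]
\end{Theorem}

\begin{proof}
Let $B\in T_k(f)$ have height $h$. Differentiate $k$ times, with respect to $z$, the identity $f(\lambda_B+z\ux^h)=\ux^{q(f,B)}\tilde f(z)$. We find that
\begin{equation}\label{e-der}
f^{(k)}\text{ is compatible with $B$, with characteristic polynomial }\const\cdot F_B^{(k)}.
\end{equation}
Lemma \ref{key} gives
\begin{equation}\label{e-count}
\prod_{\beta\in B}(z-\lc_B\beta)=\const\cdot F_B^{(k)}(z),
\end{equation}
so $B$ contains exactly $m(B)-k$ roots of $f^{(k)}$. In particular the largest bar contains all $n-k$ of them. The bars containing $\beta$ form a chain by Lemma \ref{disjoint}, so $B_\beta$ exists. As $\GG$ preserves $T_k(f)$, we have $B_{\sigma\beta}=\sigma B_\beta$.

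A root $\beta\in B$ has $B_\beta\neq B$ if and only if it lies in a postbar of $B$ belonging to $T_k(f)$. If $B\perp_cB'$ is such a postbar, it contains $m(B')-k$ roots of $f^{(k)}$, all with $\lc_B\beta=c$. The other postbars have $m(B')\leq k$ and contribute nothing to $F_B^\oplus$. This proves the first formula. Dividing \eqref{e-count} by it gives the second.
\end{proof}

A polynomial $F\in\bK[z]$ is {\em $k$-regular} if $F^{(k)}=0$, or if $F^{(k)}$ vanishes at no root of $F$ of multiplicity $\leq k$. Thus $F_B$ is $k$-regular if and only if it is coprime with $F_B^\ominus$. We call $f$ {\em $k$-regular} if all the $F_B$ are.

\begin{Lemma}\label{binom}
For $b\neq0$ the polynomial $F=(z^\nu-b)^e$ is $k$-regular.
\end{Lemma}

\begin{proof}
Only the case $e\leq k\leq\nu e$ needs proof. If $\zeta^\nu=b$, then
\[
F(\zeta+\zeta t)=b^e\Bigl(\nu t+\tbinom{\nu}{2}t^2+\dots+t^\nu\Bigr)^e .
\]
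The coefficient of $t^k$ is $b^e$ times a positive integer, so $F^{(k)}(\zeta)\neq0$.
\end{proof}

\section{Irreducible polynomials with a root in a bar}
\label{s-irr}

\begin{Definition}
Let $g,p$ be nonconstant Weierstrass polynomials, and let $B$ be a bar with which $p$ is compatible. The {\em P-contacts} of $p$ with $g$ and with $B$ are
\[
\cont(p,g)=\frac{\Delta(\Res_y(p,g))}{\deg p\,\deg g},\qquad
\cont(p,B)=\frac{\Delta(\ux^{q(p,B)})}{\deg p}.
\]
We write $\Delta_1\succeq\Delta_2$ if $\Delta_1\subseteq\Delta_2$, and $\Delta_2\prec\Delta_1$ if the inclusion is strict.
\end{Definition}

The next proposition applies equally to factors of $f$ and to factors of its polars.

\begin{Proposition}\label{orbit}
Let $B$ be a bar of finite height and let $g$ be an irreducible Weierstrass polynomial with a root $\beta\in B$. Put $c=\lc_B\beta$.
\begin{enumerate}
\item The polynomial $g$ is compatible with $B$, $\deg g=N(B)\deg G_B$, and
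\[
\frac{q(g,B)}{\deg g}=\frac1{N(B)}\Bigl(h(B)+\sum_{B'\in[B],\ B'\neq B}O(B,B')\Bigr).
\]
\item For some $l\geq1$ we have $G_B=\const\cdot z^l$ if $c=0$, and $G_B=\const\cdot(z^{n(B)}-c^{n(B)})^l$ if $c\neq0$. If $l=1$, then $g$ is quasi-ordinary.
\item Every nonconstant factor $p$ of $f$ satisfies $\cont(p,g)\succeq\cont(p,B)$, with equality if and only if $P_B(c)\neq0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The roots of $g$ are the conjugates of $\beta$. They are therefore shared equally among the $N(B)$ disjoint bars of $[B]$. Multiplying the linear factors of $g$ and using (L1) and (L2), we get the first item. We also see that the roots of $G_B$ are the leading coefficients of the roots of $g$ in $B$.

If $\sigma\beta\in B$, then $\sigma B$ meets $B$, so $\sigma\in\GG_B$. Thus $\GG_B$ permutes transitively the roots of $g$ in $B$. By \eqref{e-chi} the roots of $G_B$ are the numbers $\omega c$ with $\omega^{n(B)}=1$, and they all have the same multiplicity $l$.

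Suppose that $l=1$. Two distinct roots of $g$ in the same conjugate of $B$ then have different leading coefficients, so by \eqref{e-lc} their difference is $\sim\ux^{h(B)}$. Two roots in distinct conjugates $B',B''$ have difference $\sim\ux^{O(B',B'')}$. Hence the discriminant of $g$ is a monomial times a unit of $A$. By Lemma \ref{mono} it is a monomial times a unit of $R$.

For the last item, \eqref{e-val} gives $p(\beta)=\ux^{q(p,B)}a$ with $a(0)=P_B(c)$. Up to sign, the resultant is the product of the $\deg g$ values $p(\sigma\beta)=\sigma(p(\beta))$. So
\[
\Res_y(p,g)=\ux^{(\deg g)\,q(p,B)}\,a',
\]
where $a'\in A$ is a unit if and only if $P_B(c)\neq0$. We conclude by Lemma \ref{mono}.
\end{proof}

By the first item, $\cont(g,B)$ is the same for all irreducible Weierstrass polynomials $g$ with a root in $B$. This common value is $\selfc(B)$. The irreducible factors of $f$ with a root in $B$ are among these polynomials, so the notion agrees with that of \cite{GG}.

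\section{Eggers factorization of higher order polars}
\label{s-main}

We can now prove \cite[Theorem 10.4]{GG}.

\begin{Theorem}\label{main}
Let $f$ be a quasi-ordinary Weierstrass polynomial and let $1\leq k<\deg f$. Then
\[
f^{(k)}=\prod_{[B]\in E(f)}p_{[B]},
\]
where the $p_{[B]}$ are Weierstrass polynomials, equal to $1$ for the leaves. For every bar $B$ of finite height the following statements hold.
\begin{enumerate}
\item The $B$-characteristic polynomial of $p_{[B]}$ is $\const\cdot F_B^\ominus$, and $\deg p_{[B]}=N(B)t_k(B)$.
\item If $g$ is an irreducible factor of $p_{[B]}$ and $f_i$ is an irreducible factor of $f$, then:
\begin{enumerate}
\item $\cont(g,B)=\selfc(B)$;
\item if $\cont(f_i,B)\prec\selfc(B)$, then $\cont(f_i,g)=\cont(f_i,B)$;
\item if $\cont(f_i,B)=\selfc(B)$, then $\cont(f_i,g)\succeq\cont(f_i,B)$.
\end{enumerate}
\item If $F_B$ is $k$-regular, in particular if $f$ is, then equality holds in 2(c).
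\item For each irreducible factor $g$ of $p_{[B]}$, some irreducible factor $f_i$ of $f$ satisfies
\[
\cont(f_i,g)=\cont(f_i,B)=\selfc(B).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Put
\[
p_{[B]}=\prod_{\beta\in\Zer f^{(k)},\ B_\beta\in[B]}(y-\beta).
\]
By Theorem \ref{KuoLu} the product of these polynomials is $f^{(k)}$, and each of them is invariant under $\GG$. So their coefficients lie in $R$. Their roots lie in $\mm$, so they are Weierstrass polynomials.

If $B\notin T_k(f)$, then $p_{[B]}=1$ and there is nothing to prove. Let $B\in T_k(f)$. Conjugate bars being disjoint, the roots of $p_{[B]}$ in $B$ are those with $B_\beta=B$. Lemma \ref{key} and Theorem \ref{KuoLu} then give the characteristic polynomial, and show that $B$ contains $t_k(B)$ of these roots. So does each conjugate of $B$, which proves 1.

Let $g$ be an irreducible factor of $p_{[B]}$. Conjugating any of its roots, we find a root $\beta$ of $g$ with $B_\beta=B$. Then $c=\lc_B\beta$ is a root of $F_B^\ominus$. Proposition \ref{orbit} gives 2(a) and 2(c), together with the criterion
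\begin{equation}\label{e-crit}
\cont(f_i,g)=\cont(f_i,B)\iff(F_i)_B(c)\neq0 .
\end{equation}
Under the hypothesis of 2(b), $f_i$ has no root in $B$, so $(F_i)_B$ is a nonzero constant and \eqref{e-crit} applies. If $F_B$ is $k$-regular, then $F_B(c)\neq0$ and \eqref{e-crit} applies to every $f_i$. This proves 2 and 3.

For 4 we need a factor $f_i$ with a root in $B$ and with $(F_i)_B(c)\neq0$. Suppose there is none. Then every $f_i$ with a root in $B$ has one with leading coefficient $c$. If $c=0$, Proposition \ref{orbit} shows that $F_B=\prod_i(F_i)_B$ is a monomial. This is impossible, as $F_B$ has two distinct roots. If $c\neq0$, it shows that $F_B=\const\cdot(z^{n(B)}-c^{n(B)})^e$ with $e\geq1$. Then $c$ is a common root of $F_B$ and $F_B^\ominus$, contrary to Lemma \ref{binom}.
\end{proof}

The description of the irreducible factors in \cite[Theorem 9.1]{GG} comes out at the same time.

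\begin{Corollary}
Let $g$ be an irreducible factor of $p_{[B]}$ and let $B'\in T_k(f)$. Then $g$ is compatible with $B'$. If $B'\notin[B]$, every root of $G_{B'}$ is a root of $F_{B'}^\oplus$. If $B'\in[B]$, the polynomials $G_{B'}$ and $F_{B'}^\oplus$ are coprime. Moreover $G_B$ equals $\const\cdot z^l$ or $\const\cdot(z^{n(B)}-b)^l$ with $b\neq0$ and $l\geq1$, and $g$ is quasi-ordinary when $l=1$.
\end{Corollary}

\begin{proof}
By Lemma \ref{key}, $g$ is compatible with $B'$, and the roots of $G_{B'}$ are the numbers $\lc_{B'}\beta$ for the roots $\beta\in B'$ of $g$. Such a root has $B_\beta=B'$ if and only if $B'\in[B]$. Now apply Theorem \ref{KuoLu}, the coprimality of $F_{B'}^\oplus$ and $F_{B'}^\ominus$, and Proposition \ref{orbit}.
\end{proof}

\begin{Example}\rm
The polynomial $f=y^3+x_1x_2y^2+x_1^3x_2y+x_1x_2$ is due to Popescu-Pampu (see \cite{GBGP}). Its discriminant is $x_1^2x_2^2$ times a unit. Its only bar of finite height is $B=(x_1x_2)^{1/3}A$, and $F_B=z^3+1$. The roots of $f^{(1)}$ are
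\[
\tfrac13\,x_1x_2^{1/2}\bigl(-x_2^{1/2}\pm\sqrt{x_2-3x_1}\,\bigr).
\]
They are not fractional power series. Nevertheless both lie in $B$ and have leading coefficient $0$, as predicted by $F_B^\ominus=3z^2$.
\end{Example}

\subsection{Irreducible case}

Suppose that $f$ is irreducible, and let $B_1\supsetneq\dots\supsetneq B_s\supsetneq B_{s+1}=\{\alpha\}$ be the bars containing one of its roots. Every bar is conjugate to exactly one of them. The heights $h_1<\dots<h_s$ of $B_1,\dots,B_s$ are the {\em characteristic exponents} of $f$, that is, the contacts between its distinct roots.

Put $n_i=n(B_i)$ and $e_i=m(B_{i+1})$. By Proposition \ref{orbit}, and because $F_{B_i}$ has two distinct roots,
\[
F_{B_i}=\const\cdot(z^{n_i}-b_i)^{e_i},\qquad b_i\neq0,\quad n_i\geq2 .
\]
Hence $f$ is $k$-regular, $e_{i-1}=n_ie_i$, $N(B_i)=n/e_{i-1}=n_1\cdots n_{i-1}$ and $t_k(B_i)=(e_{i-1}-k)_+-n_i(e_i-k)_+$.

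To split the polar further we need \cite[Lemma 5.3]{Forum}. We include a condensed form of its proof.

\begin{Lemma}\label{Rolle}
Let $b\neq0$ and $0\leq k<\nu e$. Let $a$ be the remainder of $-k$ modulo $\nu$, and put $r_k=\min\{e,k\}-\lceil k/\nu\rceil$. Then the $k$th derivative of $(z^\nu-b)^e$ equals
\[
\const\cdot z^a(z^\nu-b)^{(e-k)_+}\prod_{j=1}^{r_k}(z^\nu-c_j),
\]
where $0,b,c_1,\dots,c_{r_k}$ are pairwise distinct.
\end{Lemma}

\begin{proof}
After rescaling $z$ we may take $b=1$. The coefficients are then integers, so we may work over $\bC$. The $k$th derivative has the form $z^aH(z^\nu)$, where $H$ has degree $(e-k)_++r_k$ and vanishes at $1$ to order at least $(e-k)_+$. So it suffices to show that this derivative has $r_k$ distinct zeros in the interval $(0,1)$.

This is clear for $k=0$; assume it for $k$. The $k$th derivative also vanishes at $0$ if $\nu\nmid k$, and at $1$ if $k<e$. In all cases this makes $r_{k+1}+1$ distinct zeros in $[0,1]$, and Rolle's Theorem completes the induction.
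\end{proof}

We recover \cite[Theorem 10.11 and Proposition 10.12]{GG}.

\begin{Corollary}
If $f$ is irreducible, then $f^{(k)}$ is the product of the polynomials $p_i=p_{[B_i]}$ over the indices $i$ with $k<e_{i-1}$. For each such $i$:
\begin{enumerate}
\item The polynomial $p_i$ has degree $n_1\cdots n_{i-1}t_k(B_i)$ and $B_i$-characteristic polynomial $\const\cdot F_{B_i}^\ominus$. Each irreducible factor $g$ of $p_i$ satisfies $\cont(f,g)=\selfc(B_i)$.
\item Let $a$ be the remainder of $-k$ modulo $n_i$ and let $r=\min\{e_i,k\}-\lceil k/n_i\rceil$. Then $p_i=p_{i0}p_{i1}\cdots p_{ir}$. The $B_i$-characteristic polynomials of these factors are, up to constants, $z^a,z^{n_i}-c_1,\dots,z^{n_i}-c_r$, with distinct nonzero $c_j$.
\item The factor $p_{i0}$ has degree $a\,n_1\cdots n_{i-1}$. For $j\geq1$ the factor $p_{ij}$ is irreducible and quasi-ordinary, has degree $n_1\cdots n_i$, and has characteristic exponents $h_1,\dots,h_i$.
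\end{enumerate}
\end{Corollary}

\begin{proof}
The factorization of $f^{(k)}$ and the first item are contained in Theorem \ref{main}. By Lemma \ref{Rolle}, $F_{B_i}^\ominus=\const\cdot z^a\prod_{j=1}^r(z^{n_i}-c_j)$. Up to a constant, this is the product of the characteristic polynomials of the irreducible factors of $p_i$, each of which has the form given in Proposition \ref{orbit}. So for each $j\geq1$ exactly one irreducible factor $p_{ij}$ has characteristic polynomial $\const\cdot(z^{n_i}-c_j)$. Let $p_{i0}$ be the product of the others.

The same proposition gives the degrees and shows that $p_{ij}$ is quasi-ordinary for $j\geq1$. By its proof, the contacts between distinct roots of $p_{ij}$ are $h_i$ and the exponents $O(B',B'')$ for distinct $B',B''\in[B_i]$. The latter are the contacts between roots of $f$ lying in different conjugates of $B_i$, namely $h_1,\dots,h_{i-1}$.
\end{proof}

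\section{Quasi-ordinary power series}
\label{s-series}

Let $\phi=uf$, where $u$ is a unit of $\bK[[\ux,y]]$. By the Weierstrass Preparation Theorem, $\partial^k\phi/\partial y^k=vg$, where $v$ is a unit and $g$ is a Weierstrass polynomial of degree $n-k$. As in \cite[Section 11]{GG}, the results extend to this setting.

\begin{Proposition}
Theorems \ref{KuoLu} and \ref{main}, and the corollaries of the latter, hold with $g$ in place of $f^{(k)}$.
\end{Proposition}

\begin{proof}
We used only that $f^{(k)}$ is a Weierstrass polynomial of degree $n-k$ satisfying \eqref{e-der}. So we check \eqref{e-der} for $g$.

Let $B\in T_k(f)$ have height $h$. Since $\lambda_B(0)=0$ and $h>0$, the substitution $y=\lambda_B+z\ux^h$ maps $\bK[[\ux,y]]$ to $\bK[z][[x_1^{1/M},\dots,x_d^{1/M}]]$ for a suitable $M$. It sends each unit to a series whose constant term lies in $\bK\setminus\{0\}$. The image of $\phi$ is therefore $\ux^{q(f,B)}(\const\cdot F_B+\cdots)$, where the dots stand for terms of positive order in $\ux$. Differentiate $k$ times with respect to $z$, and divide by $\ux^{kh}$ and by the image of $v$. This gives
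\[
g(\lambda_B+z\ux^h)=\ux^{q(f,B)-kh}\bigl(\const\cdot F_B^{(k)}(z)+\cdots\bigr),
\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~D.~Anderson and D.~J.~Kwak, {\em The $u,u^{-1}$ lemma revisited}, Comm. Algebra 24 (1996), 2447--2454.

\bibitem{Artin} M.~Artin, {\em On the joins of Hensel rings}, Adv. Math. 7 (1971), 282--296.

\bibitem{BM} E.~Bierstone and P.~D.~Milman, {\em Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{Casas} E.~Casas-Alvero, {\em Higher order polar germs}, J. Algebra 240 (2001), 326--337.

\bibitem{Eggers} H.~Eggers, {\em Polarinvarianten und die Topologie von Kurvensingularit\"aten}, Bonner Math. Schriften 147, 1983.

\bibitem{GB} E.~R.~Garc\'{\i}a Barroso, {\em Sur les courbes polaires d'une courbe plane r\'eduite}, Proc. London Math. Soc. 81 (2000), 1--28.

\bibitem{GBGP} E.~R.~Garc\'{\i}a Barroso and P.~D.~Gonz\'alez P\'erez, {\em Decomposition in bunches of the critical locus of a quasi-ordinary map}, Compositio Math. 141 (2005), 461--486.

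\bibitem{Forum} E.~R.~Garc\'{\i}a Barroso and J.~Gwo\'zdziewicz, {\em Decompositions of the higher order polars of plane branches}, Forum Math. 29 (2017), 357--367.

\bibitem{GG} E.~R.~Garc\'{\i}a Barroso and J.~Gwo\'zdziewicz, {\em Higher order polars of quasi-ordinary singularities}, arXiv:1907.03249 (2019). Statement numbers refer to this version.

\bibitem{Kap} I.~Kaplansky, {\em Commutative Rings}, revised edition, University of Chicago Press, 1974.

\bibitem{KL} T.-C.~Kuo and Y.-C.~Lu, {\em On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem{Merle} M.~Merle, {\em Invariants polaires des courbes planes}, Invent. Math. 41 (1977), 103--111.

\bibitem{PR} A.~Parusi\'nski and G.~Rond, {\em The Abhyankar-Jung Theorem}, J. Algebra 365 (2012), 29--41.

\bibitem{PP} P.~Popescu-Pampu, {\em Arbres de contact des singularit\'es quasi-ordinaires et graphes d'adjacence pour les 3-vari\'et\'es r\'eelles}, Th\`ese, Universit\'e Paris 7, 2001.

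\bibitem{RS} G.~Rond and B.~Schober, {\em An irreducibility criterion for power series}, Proc. Amer. Math. Soc. 145 (2017), 4731--4739.

\end{thebibliography}

\end{document}
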